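\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcounter{nn}[section]
\renewcommand{\thenn}{\thesection.\arabic{nn}}
\newenvironment{nn}{\par\medskip\noindent\refstepcounter{nn}\textbf{\thenn.}~\ignorespaces}{\par\medskip}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Separation and covering bounds for minimizers\\ of exponential Green energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Hedenmalm}, H.~Hedenmalm introduced geometric zero packing, the problem of placing the zeros of a holomorphic section so that its pointwise norm is as nearly constant as possible. Let $X$ be a compact Riemann surface with a smooth conformal area form $\mu$ of total mass $V_X$, and let $G(z,w)$ be its Green's function, which has mean zero and behaves like $\log|z-w|$ near the diagonal. A configuration $W=(w_1,\ldots,w_N)$ has the potential $U_W=\sum_j G(\cdot,w_j)$, and Hedenmalm's problem is to minimize the ratio of the $L^2$-norm of $e^{U_W}$ to its $L^1$-norm. Starting from U.~Etayo's Bombieri-type inequality \cite{Etayo}, Etayo, Hedenmalm, and J.~Ortega-Cerd\`a were led in \cite{EHO} to the related packing number
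\begin{align}\label{1}
\Theta_{N,\beta}:=\min_{W\in X^N}\frac{1}{V_X}\int_X e^{\beta U_W}\mu\qquad(\beta>0),
\end{align}
the least exponential Green energy of $N$ points. The limiting case $\beta=\infty$ is the Chebyshev, or polarization, problem for the logarithmic kernel, which G.~Wagner studied on the sphere in \cite{Wagner}.

For energies which are sums over pairs of points, the minimizers are well understood at the scale $N^{-1/2}$. Separation was proved in \cite{RSZ} for the sphere and in \cite{Criado} for compact manifolds, and equidistribution at this scale was proved for planar Coulomb systems in \cite{RNS} and \cite{AR}. For polarization, covering and weak separation were obtained in \cite{RSV} for non-integrable Riesz kernels, a class which excludes the logarithm. One can also construct evenly spaced configurations with well-controlled potentials; see \cite{MMO} and \cite{BEMO}. Such constructions bound the minimum in \eqref{1}. A bound of this kind does not rule out clusters or holes in a minimizer, since a defect confined to the scale $N^{-1/2}$ may change the energy by only $O(1/N)$.

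Recently, Hedenmalm and S.-Y.~Xie showed that the points of a minimizer are pairwise distinct; see Theorem~7.1.5 of \cite{HX}. In 7.1.6 and subsection~8.1 of that paper they leave two problems open: Are the points of a minimizer separated by $cN^{-1/2}$, and does every point of $X$ lie within $CN^{-1/2}$ of one of them? We answer both questions affirmatively, for every $X$ and every $\beta>0$, in Corollary~\ref{6.4}. In fact, Theorem~\ref{6.2} determines the potential of a minimizer up to a bounded error:
\begin{align*}
U_W(z)=\log\big(d(z,W)/h\big)+O(1),\qquad h:=(V_X/N)^{1/2}.
\end{align*}
Once $h$ is small compared with the injectivity radius and the curvature radius of $X$, the constants are effectively computable and depend on $\beta$ alone. In particular, they are independent of the genus and uniform through unramified coverings. The theorem also applies to Hedenmalm's original problem. For $\beta=\infty$, Theorem~\ref{6.3} gives the covering bound and shows that no three points cluster; we do not exclude close pairs in that case.

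The proof regards $W$ as the divisor of an extremal section $s$ of a positive line bundle. We vary $s$ linearly, by sections which decay exponentially away from one point. Removing a localized piece of $s$ shows that $|s|$ is bounded. Adding a peak section with a random phase bounds the local integrals of $1/|s|$, which is incompatible with two nearby zeros. The localized sections come from standard weighted $\dbar$-estimates, as in \cite{Christ} and \cite{Tian}. The idea of using peak sections to make zeros quantitatively transverse is due to S.~K.~Donaldson \cite{Donaldson}; here they serve as competitors for a section which is already given.

Section~2 fixes notation, and section~3 restates the problem for holomorphic sections. We bound the sup-norm of the extremal section in section~4 and its negative moments in section~5. The main results are deduced in section~6. In section~7, we show that on the sphere the minimizers for $\beta=2$ define polynomials of condition number at most $\sqrt N$. The appendix proves the local analytic facts used along the way.

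\section{Basic notations}

\begin{nn}\label{2.1}
\textbf{Metrics and volumes.} Let $X$ be a compact connected Riemann surface of any genus with a smooth conformal metric. We write $\mu$ for the area form, $V_X$ for the area, $d$ for the distance, $B_r(x)$ for the open ball, and $K$ for the Gaussian curvature. The Laplacian $\Delta$ equals $\partial_x^2+\partial_y^2$ in the flat case. We put
\begin{align*}
r_X:=\min\big\{\mathrm{inj}(X),\,(\sup|K|)^{-1/2}\big\}.
\end{align*}
Comparison with the surfaces of constant curvature $\pm r_X^{-2}$ gives
\begin{align}\label{2}
\vol\,B_r(x)\leq\pi r^2e^{r/r_X}\quad(r>0),\qquad \vol\,B_r(x)\geq r^2\quad(0<r\leq r_X).
\end{align}
It also shows that circles of radius $r<r_X$ have length at most $8r$, and that $d(x,\cdot)^2$ is smooth on $B_{r_X}(x)$ with
\begin{align}\label{3}
3\leq\Delta\,d(x,\cdot)^2\leq5.
\end{align}
Integrals are taken over $X$ and with respect to $\mu$ unless indicated otherwise.
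\end{nn}

\begin{nn}\label{2.2}
\textbf{Green's function and energies.} The Green's function is the symmetric function determined by
\begin{align*}
\Delta_zG(z,w)=2\pi\big(\delta_w-1/V_X\big),\qquad\int G(\cdot,w)=0.
\end{align*}
Replacing $G$ by a positive multiple would only rescale the exponents below. For $W=(w_1,\ldots,w_N)\in X^N$, with repetitions allowed, we set $U_W:=\sum_jG(\cdot,w_j)$. Let $\Vert\cdot\Vert_p$ be the $L^p$-mean with respect to $\mu/V_X$, where $p=0$ stands for the geometric mean, and define
\begin{align*}
\mathcal E_{\alpha,\beta}(W):=\Vert e^{U_W}\Vert_\beta\big/\Vert e^{U_W}\Vert_\alpha .
\end{align*}
We always assume that either $0\leq\alpha\leq1$ and $\alpha<\beta<\infty$, or $(\alpha,\beta)=(0,\infty)$. The function $\mathcal E_{\alpha,\beta}$ is continuous on $X^N$, and we call a point at which it attains its minimum an \emph{$(\alpha,\beta)$-minimizer}. Since $\Vert e^{U_W}\Vert_0=1$, the $(0,\beta)$-minimizers are the minimizers in \eqref{1}, and the $(0,\infty)$-minimizers minimize $\max U_W$. Hedenmalm's problem is the case $(\alpha,\beta)=(1,2)$.
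\end{nn}

\begin{nn}\label{2.3}
\textbf{Scaling and constants.} Put $h:=(V_X/N)^{1/2}$. Multiplying the metric by a constant changes none of $G$, $\mathcal E_{\alpha,\beta}$, and $r_X/h$. In sections~3 to~5 and in the appendix we therefore assume that $h=1$, that is, $V_X=N$. The letters $C$ and $c$ denote positive constants which depend at most on $\alpha$ and $\beta$ and may change from line to line. We also assume there that $r_X$ exceeds such a constant, which will be enlarged finitely many times.
\end{nn}

\begin{nn}\label{2.4}
\textbf{Lemma.} \emph{For $0<r\leq\rho\leq r_X/2$, $x\in X$, and a measurable function $F\geq0$, we have}
\begin{align*}
\int e^{-d(x,\cdot)/\rho}\leq16\pi\rho^2,\qquad
\int e^{-d(x,\cdot)/\rho}F\leq140\,\frac{\rho^2}{r^2}\,\sup_{y\in X}\int_{B_r(y)}F.
\end{align*}
\begin{proof}
By \eqref{2}, the first integral is at most $\rho^{-1}\int_0^\infty\pi t^2e^{-t/(2\rho)}\,\dd t=16\pi\rho^2$. Again by \eqref{2},
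\begin{align*}
e^{-d(x,z)/\rho}\leq\frac{e}{r^2}\int_{B_r(z)}e^{-d(x,y)/\rho}\,\mu(y).
\end{align*}
We multiply by $F(z)$, integrate in $z$, and interchange the integrals. Since $16\pi e<140$, the second bound follows from the first.
\end{proof}
\end{nn}

\section{The energy in terms of holomorphic sections}

\begin{nn}\label{3.1}
\textbf{The line bundle of a configuration.} Fix an $(\alpha,\beta)$-minimizer $W$. Let $L:=\mathcal O_X(w_1+\ldots+w_N)$, with the smooth hermitian metric for which the canonical section has norm $e^{U_W}$. Every non-zero local holomorphic section $\sigma$ of $L$ satisfies
\begin{align}\label{4}
\Delta\log|\sigma|=2\pi\big(\delta_{\mathrm{div}(\sigma)}-1\big).
\end{align}
Hence a non-zero $\sigma\in H^0(X,L)$ vanishes at a configuration $W'\in X^N$, and $\log|\sigma|-U_{W'}$ is constant. We normalize the norm on $(0,1)$-forms by $|\dd\bar\zeta|=1/\lambda$ if the metric is $\lambda|\dd\zeta|$. Thus $|\dbar\chi|=|\nabla\chi|/2$ for real functions $\chi$.
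\end{nn}

The following facts use only \eqref{4} and are proved in the appendix.

\begin{nn}\label{3.2}
\textbf{Proposition.} \emph{If $r_X$ exceeds an absolute constant, the following statements hold with absolute constants $C$ and $c_0>0$.}
\begin{itemize}
\item[(i)] \emph{Every $x\in X$ is the center of a holomorphic coordinate disc $\{|\zeta|<9\}$ on which the metric is $\lambda|\dd\zeta|$ with $0.99\leq\lambda\leq1.01$, and on which $L$ has a holomorphic frame $\mathbf e$ with $1\leq|\mathbf e|\leq C$.}
\item[(ii)] \emph{For $\sigma\in H^0(X,L)$ and $p>0$, we have $|\sigma(x)|^p\leq C^{p+1}\int_{B_1(x)}|\sigma|^p$.}
\item[(iii)] \emph{For every bounded measurable $L$-valued $(0,1)$-form $\eta$, there is a continuous section $u$ with $\dbar u=\eta$ in the sense of distributions and}
\begin{align*}
|u(z)|\leq C\sup_{y\in X}|\eta(y)|\,e^{-d(y,z)/2}\qquad(z\in X).
\end{align*}
\item[(iv)] \emph{For every $x\in X$, there is $p_x\in H^0(X,L)$ with $|p_x|\leq e^{-d(x,\cdot)/2}$ on $X$ and $|p_x|\geq c_0$ on $B_1(x)$.}
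\end{itemize}
\end{nn}

For $\beta<\infty$, we put $\ell_0(t):=\log t$ and $\ell_\alpha(t):=t^\alpha/\alpha$ for $\alpha>0$, and we define
\begin{align*}
J(\sigma):=\int\Big(\frac{|\sigma|^\beta}{\beta}-\ell_\alpha(|\sigma|)\Big)\qquad\big(\sigma\in H^0(X,L)\big),
\end{align*}
with $J(0)=+\infty$ if $\alpha=0$.

\begin{nn}\label{3.3}
\textbf{Lemma.} \emph{There is a section $s\in H^0(X,L)$ with divisor $W$ which has the following property. If $\beta<\infty$, it minimizes $J$. If $\beta=\infty$, it maximizes $\int\log|\sigma|$ among the sections with $\sup|\sigma|\leq1$.}
\begin{proof}
Let $\sigma\neq0$ have divisor $W'$. For $\beta<\infty$, the minimum of $J(t\sigma)$ over $t>0$ equals
\begin{align*}
N\Big(\frac1\beta+\log\mathcal E_{0,\beta}(W')\Big)\quad\text{if }\alpha=0,\qquad
-N\Big(\frac1\alpha-\frac1\beta\Big)\mathcal E_{\alpha,\beta}(W')^{-\alpha\beta/(\beta-\alpha)}\quad\text{if }\alpha>0.
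\end{align*}
Both expressions are less than $J(0)$ and increase with $\mathcal E_{\alpha,\beta}(W')$, so they are smallest for $W'=W$. For $\beta=\infty$, we use that $\int\log|\sigma|=-N\log\mathcal E_{0,\infty}(W')$ when $\sup|\sigma|=1$.
\end{proof}
\end{nn}

From now on $s$ denotes this section.

\begin{nn}\label{3.4}
\textbf{Corollary.} \emph{Let $\beta<\infty$, $\sigma\in H^0(X,L)$, and $T:=|s|+|\sigma|$. Then, we have}
\begin{align}
\label{5}
\int\log^+|\sigma/s|&\leq C\int|\sigma|^2\,T^{\beta-2}\qquad\text{if }\alpha=0,\\
\label{6}
\int|\sigma|^2\,T^{\alpha-2}&\leq C\int|\sigma|^2\,T^{\beta-2}\qquad\text{if }\alpha>0.
\end{align}
\begin{proof}
For $p,a,a'>0$, let
\begin{align*}
m_p(a,a'):=\frac1{2\pi}\int_0^{2\pi}|a+e^{i\theta}a'|^p\,\dd\theta-a^p.
\end{align*}
We claim that $m_p(a,a')$ lies between two positive multiples of $a'^2(a+a')^{p-2}$, with factors depending only on $p$. For $0<r\leq1$, Parseval's formula applied to $(1+re^{i\theta})^{p/2}$ gives
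\begin{align*}
\frac{p^2r^2}{4}\leq m_p(1,r)=\sum_{k\geq1}\binom{p/2}{k}^2r^{2k}\leq2^pr^2.
\end{align*}
By homogeneity, this proves the claim for $a'\leq a$. For $a'\geq a$, exchanging the roles of $a$ and $a'$ gives
\begin{align*}
a'^p-a^p+\frac{p^2}{4}a^2a'^{p-2}\leq m_p(a,a')\leq(2a')^p.
\end{align*}
The left-hand side is at least a positive multiple of $a'^p$, both for $a\leq a'/2$ and for $a\geq a'/2$. The claim follows.

Now we average the inequality $J(s+e^{i\theta}\sigma)\geq J(s)$ over $\theta$. For $\alpha>0$, the claim yields \eqref{6}. For $\alpha=0$, the average of $\log|s+e^{i\theta}\sigma|-\log|s|$ is $\log^+|\sigma/s|$ by Jensen's formula, which yields \eqref{5}.
\end{proof}
\end{nn}

\section{Bounds for the sup-norm}

Our aim in this section and the next is to bound the quantities
\begin{align*}
M:=\max\{1,\sup|s|\},\qquad I(\gamma):=\sup_{x\in X}\int_{B_1(x)}|s|^{-\gamma}\in(0,\infty].
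\end{align*}
In this section we assume $\beta<\infty$ and put $b:=\min\{\beta,1/2\}$.

\begin{nn}\label{4.1}
\textbf{Lemma.} \emph{For $\alpha=0$ and $0\leq\gamma\leq1$, we have}
\begin{align*}
I(\gamma+b/2)\leq CM^\beta\big(1+I(\gamma)\big).
\end{align*}
\begin{proof}
We apply \eqref{5} to $\sigma=tp_x$ with $0<t\leq1$. Since $\max\{|s|,|\sigma|\}\leq T\leq2M$ and $b+\gamma\leq2$, we have
\begin{align*}
|\sigma|^2T^{\beta-2}\leq(2M)^\beta|\sigma|^2T^{b-2}\leq(2M)^\beta|\sigma|^{b+\gamma}|s|^{-\gamma}\leq(2M)^\beta t^{b+\gamma}e^{-b\,d(x,\cdot)/2}|s|^{-\gamma}.
\end{align*}
On the part of $B_1(x)$ where $|s|<c_0t/e$, the integrand on the left of \eqref{5} is at least $1$. Writing $a(\tau):=\vol\{z\in B_1(x)\,|\,|s(z)|<\tau\}$, we obtain from Lemma~\ref{2.4} that
\begin{align*}
a(\tau)\leq CM^\beta I(\gamma)\,\tau^{b+\gamma}\qquad(0<\tau\leq c_0/e).
\end{align*}
For larger $\tau$ we use $a(\tau)\leq C$. It remains to insert these bounds into the identity
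\begin{align*}
\int_{B_1(x)}|s|^{-\gamma'}=\gamma'\int_0^\infty a(\tau)\,\tau^{-\gamma'-1}\,\dd\tau
\end{align*}
with $\gamma'=\gamma+b/2$.
\end{proof}
\end{nn}

\begin{nn}\label{4.2}
\textbf{Lemma.} \emph{Assume that $M>1$. There are a constant $R\geq1$ depending only on $\beta$, a point $x\in X$, and a section $\sigma\in H^0(X,L)$ such that $|\sigma|\leq9Me^{-d(x,\cdot)/R}$ and}
\begin{align*}
\int|s-t\sigma|^\beta\leq\int|s|^\beta-cM^\beta\qquad(1/2\leq t\leq1).
\end{align*}
\begin{proof}
Let $8/b\leq R\leq r_X/2$; the constants in this proof do not depend on $R$. Choose $x$ so that $Q:=\int_{B_R(x)}|s|^\beta$ is maximal. Proposition~\ref{3.2}~(ii) gives $M^\beta\leq CQ$. We put
\begin{align*}
\psi:=e^{-d(x,\cdot)/R},\qquad s^*(z):=\sup_{y\in X}|s(y)|\,e^{-d(y,z)/4},
\end{align*}
so that $|s|\leq s^*\leq M$. By Proposition~\ref{3.2}~(ii) again,
\begin{align*}
s^*(z)^\beta\leq C\int|s(y)|^\beta e^{-b\,d(y,z)/4}\,\mu(y).
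\end{align*}
Since $\psi(z)\leq\psi(y)e^{b\,d(y,z)/8}$, the two parts of Lemma~\ref{2.4} give
\begin{align}\label{7}
\int\psi\,(s^*)^\beta\leq C\int\psi\,|s|^\beta\leq CQ.
\end{align}

Let $\chi\colon X\to[0,1]$ be a $(1/R)$-Lipschitz function which equals $1$ on $B_R(x)$ and $0$ outside $B_{2R}(x)$. Let $u$ be the solution of $\dbar u=s\,\dbar\chi$ given by Proposition~\ref{3.2}~(iii). Then $\sigma:=\chi s-u$ is holomorphic. If $d(x,y)\leq2R$, we have
\begin{align*}
\frac{d(y,z)}{4}\geq\frac{d(y,z)}{bR}\geq\frac{d(x,z)-2R}{bR}.
\end{align*}
Consequently $|u|\leq\varepsilon s^*$ for the function $\varepsilon:=CR^{-1}\psi^{1/b}$. We take $R$ so large that $\varepsilon\leq\psi$. As $\chi\leq e^2\psi$, it follows that $|\sigma|\leq9M\psi$.

The function $\tau\mapsto\tau^\beta$ is H\"older continuous with exponent $b$ on $[0,2]$. After dividing by $s^*$, we deduce
\begin{align*}
|s-t\sigma|^\beta\leq\big((1-t\chi)|s|+\varepsilon s^*\big)^\beta\leq(1-t\chi)^\beta|s|^\beta+C\varepsilon^b(s^*)^\beta.
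\end{align*}
We integrate, use $\varepsilon^b\leq CR^{-b}\psi$ and \eqref{7}, and find for $1/2\leq t\leq1$ that
\begin{align*}
\int|s-t\sigma|^\beta\leq\int|s|^\beta-(1-2^{-\beta})Q+CR^{-b}Q.
\end{align*}
Fixing $R$ with $CR^{-b}\leq(1-2^{-\beta})/2$ proves the lemma.
\end{proof}
\end{nn}

\begin{nn}\label{4.3}
\textbf{Proposition.} \emph{We have $M\leq C$.}
\begin{proof}
We may assume that $M>1$ and take $R$, $x$, $\sigma$ from Lemma~\ref{4.2}. The inequality $J(s-t\sigma)\geq J(s)$ gives
\begin{align}\label{8}
cM^\beta\leq\int\big(\ell_\alpha(|s|)-\ell_\alpha(|s-t\sigma|)\big)\qquad(1/2\leq t\leq1).
\end{align}
If $0<\alpha\leq1$, the right-hand side is at most $\alpha^{-1}\int|\sigma|^\alpha\leq CM^\alpha$ by Lemma~\ref{2.4}. Since $\alpha<\beta$, this bounds $M$.

Now let $\alpha=0$. For every $\zeta\in\mathbb C$, we have
\begin{align*}
-\int_{1/2}^1\log|1-t\zeta|\,\dd t\leq C\min\{1,|\zeta|\}\leq C|\zeta|^{b/4}.
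\end{align*}
Indeed, $-\log|1-t\zeta|\leq2|\zeta|$ for $|\zeta|\leq1/2$, and $|1-t\zeta|\geq\frac12\big|t-1/|\zeta|\big|$ for $|\zeta|\geq1/2$. Averaging \eqref{8} over $t$ and applying Lemma~\ref{2.4}, we obtain
\begin{align*}
M^\beta\leq C\int|\sigma/s|^{b/4}\leq CM^{b/4}I(b/4).
\end{align*}
The Cauchy--Schwarz inequality and Lemma~\ref{4.1} with $\gamma=0$ give $I(b/4)\leq CI(b/2)^{1/2}\leq CM^{\beta/2}$. Since $b\leq\beta$, we arrive at $M^\beta\leq CM^{3\beta/4}$, which again bounds $M$.
\end{proof}
\end{nn}

\section{Bounds for the negative moments}

\begin{nn}\label{5.1}
\textbf{Proposition.} \emph{If $\beta<\infty$, then $I(1)\leq C$.}
\begin{proof}
Since $|s|^{-1}\leq1+|s|^{-\gamma}$ for $\gamma\geq1$, it suffices to bound $I(\gamma)$ for one such $\gamma$. For $\alpha=0$, we start from $I(0)\leq C$ and apply Lemma~\ref{4.1} a total of $\lceil2/b\rceil$ times, using Proposition~\ref{4.3}.

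For $\alpha>0$, we apply \eqref{6} to $\sigma=tp_x$ with $0<t\leq1$. Both sides are finite. Let $C_1$ be the constant in \eqref{6}. The set where $T^{\beta-\alpha}\leq1/(2C_1)$ contributes to the right-hand side at most half of the left-hand side. On its complement we have $c\leq T\leq2M\leq C$. After dividing by $t^2$, we therefore get
\begin{align*}
\int|p_x|^2\big(|s|+t|p_x|\big)^{\alpha-2}\leq C\int|p_x|^2\leq C.
\end{align*}
Letting $t\to0$ gives $I(2-\alpha)\leq C$, and $2-\alpha\geq1$.
\end{proof}
\end{nn}

For $\beta=\infty$, adding a peak section may violate the constraint $|\sigma|\leq1$. We first make room by damping $s$.

\begin{nn}\label{5.2}
\textbf{Proposition.} \emph{If $(\alpha,\beta)=(0,\infty)$, then $I(2/3)\leq C$.}
\begin{proof}
Let $4\leq R\leq r_X/3$; the constants in this proof are absolute and do not depend on $R$. Fix $x\in X$ and put $\psi:=e^{-d(x,\cdot)/R}$ and $F:=\psi/|s|$. Since $|s|\leq1$, Proposition~\ref{3.2}~(iii) provides $u$ with $\dbar u=s\,\dbar\psi$ and $|u|\leq\varepsilon\psi$, where $\varepsilon:=C/R$. The section $\sigma:=\psi s-u$ is holomorphic.

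Let $\{x_j\}$ be a maximal set of points with mutual distances at least $1$. The balls $B_{1/2}(x_j)$ are disjoint, so \eqref{2} and Lemma~\ref{2.4} give
\begin{align*}
\sum_j\psi(x_j)|p_{x_j}(z)|\leq\psi(z)\sum_je^{-d(x_j,z)/4}\leq C\psi(z).
\end{align*}
Hence, for a suitable constant $c_1>0$ and any complex numbers $\xi_j$ of modulus $1$, the section
\begin{align*}
P:=c_1\sum_j\xi_j\,\psi(x_j)\,p_{x_j}
\end{align*}
satisfies $|P|\leq\psi/2$. The balls $B_1(x_j)$ cover $X$, so at each point $z$ some term of $P$ has norm at least $c_2\psi(z)$, for a constant $c_2>0$. We take $R$ so large that $\varepsilon\leq\min\{1/2,c_2/4\}$. For $0<t\leq1/4$, we then have
\begin{align*}
|s-t\sigma+tP|\leq(1-t\psi)+t\varepsilon\psi+t\psi/2\leq1,
\end{align*}
so that $\int\log|s-t\sigma+tP|\leq\int\log|s|$ by Lemma~\ref{3.3}.

We average this over independent, uniformly distributed $\xi_j$. By Jensen's formula, the average of $\log|a_0+\sum_j a_j\xi_j|$ is at least the logarithm of the modulus of each coefficient, including $a_0$. With $\tau:=c_2t$, we obtain
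\begin{align*}
\int\log\max\big\{|1-t\sigma/s|,\,\tau F\big\}\leq0.
\end{align*}
Where $\tau F\leq1$, we have $|t\sigma/s|\leq t\psi+\varepsilon tF\leq1/2$, so the integrand is at least $-2t\psi-2\varepsilon tF$. Since $\int\psi\leq CR^2$, it follows that
\begin{align}\label{9}
\int\log^+(\tau F)\leq CR^2\tau+\frac CR\int_{\{\tau F\leq1\}}\tau F\qquad(0<\tau\leq\tau_0:=c_2/4).
\end{align}

The inequality \eqref{9} remains true for $F_k:=\min\{F,k\}$ in place of $F$. Indeed, the new left-hand side vanishes if $\tau k\leq1$, and the right-hand side is unchanged if $\tau k>1$. We multiply by $\tau^{-5/3}$ and integrate over $(0,\tau_0)$. Put $y_0:=e/\tau_0$, and note that
\begin{align*}
\int_0^{\tau_0}\log^+(\tau y)\,\tau^{-5/3}\,\dd\tau\geq c\,y^{2/3}\quad(y\geq y_0),\qquad\int_0^{1/y}\tau y\,\tau^{-5/3}\,\dd\tau=3y^{2/3}\quad(y>0).
\end{align*}
For $k>y_0$, we find
\begin{align*}
\int_{\{F\geq y_0\}}F_k^{2/3}\leq CR^2+\frac CR\int F_k^{2/3}.
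\end{align*}
For large $R$, the part of the last integral over $\{F\geq y_0\}$ can be absorbed on the left. Letting $k\to\infty$, we get
\begin{align}\label{10}
\int_{\{F\geq y_0\}}F^{2/3}\leq CR^2+\frac CR\int_{\{F<y_0\}}F^{2/3}<\infty.
\end{align}
In particular, $S:=\sup_y\int_{B_R(y)}|s|^{-2/3}$ is finite. Lemma~\ref{2.4} with $r=R$ and $\rho=3R/2$ gives $\int F^{2/3}\leq CS$. Since $\psi\geq1/e$ on $B_R(x)$, we deduce from \eqref{10} that
\begin{align*}
\int_{B_R(x)}|s|^{-2/3}\leq C\int_{B_R(x)}F^{2/3}\leq CR^2+\frac CR\,S.
\end{align*}
Taking the supremum over $x$ and fixing $R\geq2C$ yields $S\leq2CR^2$, which proves the claim.
\end{proof}
\end{nn}

\section{Separation and covering bounds}

It remains to convert the bounds of sections~4 and~5 into statements about the zeros of $s$. Points of $W$ are always counted with multiplicity.

\begin{nn}\label{6.1}
\textbf{Lemma.} \emph{Let $h=1$, $m\in\{1,2\}$, and $\gamma:=2/(m+1)$. Suppose that $M\leq A$ and $I(\gamma)\leq A$. If $r_X$ is sufficiently large in terms of $A$, the following statements hold with constants depending only on $A$.}
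\begin{itemize}
\item[(i)] \emph{Every ball of radius $c$ contains at most $m$ points of $W$.}
\item[(ii)] \emph{We have $d(z,W)\leq C$ for all $z\in X$.}
\item[(iii)] \emph{We have $U_W\leq C$, and $\int_{B_1(z)}|U_W|\leq C$ for all $z\in X$.}
\item[(iv)] \emph{If $m=1$, then $|U_W(z)-\log d(z,W)|\leq C$ for all $z\notin W$.}
\end{itemize}
\begin{proof}
Fix $z\in X$ and write $s=f\mathbf e$ in the coordinate disc of Proposition~\ref{3.2}~(i) centered at $z$. Then $|f|\leq A$, and the distance from $z$ to the point with coordinate $\zeta$ lies between $0.99|\zeta|$ and $1.01|\zeta|$.

(i) Suppose that $B_\delta(z)$ contains $m+1$ zeros, where $\delta\leq1/2$. Dividing $f$ by the corresponding linear factors and using the maximum principle, we get $|f(\zeta)|\leq A(|\zeta|+2\delta)^{m+1}$ for $|\zeta|\leq8$. Hence
\begin{align*}
A\geq\int_{B_1(z)}|s|^{-\gamma}\geq c\int_0^{0.9}\frac{r\,\dd r}{(r+2\delta)^2}.
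\end{align*}
The last integral diverges logarithmically as $\delta\to0$, so $\delta$ is bounded from below.

(ii) Let $\zeta_1,\ldots,\zeta_n$ be the zeros of $f$ in $\{|\zeta|<3\}$; by (i), we have $n\leq C$. Write $f=f_1\prod_j(\zeta-\zeta_j)$. The function $f_1$ has no zeros in $\{|\zeta|<3\}$, and $|f_1|\leq A$ there by the maximum principle. Since $I(\gamma)\leq A$, there is a point of $B_1(z)$ where $|s|\geq c$, and at this point $|f_1|\geq c$. Harnack's inequality for $\log(A/|f_1|)$ gives $|f_1(0)|\geq c$. Therefore
\begin{align}\label{11}
c\prod_{j=1}^n|\zeta_j|\leq|s(z)|\leq C\prod_{j=1}^n|\zeta_j|.
\end{align}
In particular, $|s(z)|\geq c$ whenever $d(z,W)\geq4$.

Suppose now that $d(x,W)\geq\rho+4$ with $0<\rho<r_X$. By \eqref{3} and \eqref{4}, the function $\log|s|+d(x,\cdot)^2$ is superharmonic on $B_\rho(x)$. Its boundary values are at least $\rho^2-C$, and its value at $x$ is at most $\log A$. So $\rho^2\leq C+\log A$. If $r_X$ is large, we can choose $\rho$ violating this inequality, and (ii) follows.

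(iii) The constant $\log|s|-U_W$ is the mean value of $\log|s|$, so it is at most $\log A$. By \eqref{2} and Fubini's theorem, the mean value of $|s|^{-\gamma}$ is at most $A$. By Jensen's inequality, the constant is thus at least $-\gamma^{-1}\log A$. The assertion follows from $\big|\log|s|\big|\leq\log A+\gamma^{-1}|s|^{-\gamma}$.

(iv) For $m=1$, all but at most one of the factors in \eqref{11} are bounded from below, by (i). So $|s(z)|$ is comparable to $\min\{1,d(z,W)\}$, and by (ii) it is comparable to $d(z,W)$. We have just seen that $\log|s|-U_W$ is bounded.
\end{proof}
\end{nn}

We now return to an arbitrary normalization of the metric, with $h=(V_X/N)^{1/2}$.

\begin{nn}\label{6.2}
\textbf{Theorem.} \emph{Let $0\leq\alpha\leq1$ and $\alpha<\beta<\infty$. There are effectively computable constants $D_1$, $D_2$, depending only on $\alpha$ and $\beta$, with the following property. Let $X$ be a compact Riemann surface with a smooth conformal metric, let $N\geq D_1V_X/r_X^2$, and let $W\in X^N$ be an $(\alpha,\beta)$-minimizer. Then, we have}
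\begin{align*}
\min_{j\neq k}d(w_j,w_k)\geq\frac h{D_2},\qquad\max_{z\in X}d(z,W)\leq D_2h,\qquad\sup_{z\notin W}\Big|U_W(z)-\log\frac{d(z,W)}h\Big|\leq D_2.
\end{align*}
\begin{proof}
After rescaling to $h=1$, the hypothesis reads $r_X\geq D_1^{1/2}$. Propositions~\ref{4.3} and~\ref{5.1} show that Lemma~\ref{6.1} applies with $m=1$ and with $A$ depending only on $\alpha$ and $\beta$.
\end{proof}
\end{nn}

\begin{nn}\label{6.3}
\textbf{Theorem.} \emph{There are effectively computable absolute constants $D_3$, $D_4$ with the following property. Let $X$ be as above, let $N\geq D_3V_X/r_X^2$, and let $W\in X^N$ minimize $\max U_W$. Then $\max U_W\leq D_4$, every point of $X$ lies within $D_4h$ of $W$, and every ball of radius $h/D_4$ contains at most two points of $W$.}
\begin{proof}
Here $M=1$, so Proposition~\ref{5.2} allows us to apply Lemma~\ref{6.1} with $m=2$.
\end{proof}
\end{nn}

For a fixed surface and the energy \eqref{1}, the restriction on $N$ can be removed. This answers the questions of Hedenmalm and Xie.

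\begin{nn}\label{6.4}
\textbf{Corollary.} \emph{For every $X$ and every $0<\beta<\infty$, there is a constant $D$ such that, for all $N\geq2$, every minimizer in \eqref{1} satisfies}
\begin{align*}
\min_{j\neq k}d(w_j,w_k)\geq D^{-1}N^{-1/2},\qquad\max_{z\in X}d(z,W)\leq DN^{-1/2}.
\end{align*}
\begin{proof}
By Theorem~\ref{6.2}, only finitely many $N$ remain. For these the covering bound is trivial. The set of minimizers is compact, so the separation bound follows once their points are known to be distinct. This is Theorem~7.1.5 of \cite{HX}, and we include a proof in our notation. The implied constants may depend on $X$, $N$, and $\beta$.

Suppose that $w_1=w_2$, and choose a holomorphic coordinate centered at this point, defined on a neighborhood of the closed unit disc. Let $\varrho(z)$ be the modulus of the coordinate on that disc and $1$ elsewhere. We replace $w_1,w_2$ by $\zeta,-\zeta$, where $|\zeta|=\delta$ is small. This adds to $U_W$ the function
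\begin{align*}
H(z,\zeta):=G(z,\zeta)+G(z,-\zeta)-2G(z,0).
\end{align*}
For $\varrho(z)\geq2\delta$, we have $H=O(\delta^2/\varrho^2)$. Since $\Delta_\zeta G(z,\zeta)=-2\pi/V_X$ for $\zeta\neq z$, the average of $H$ over $|\zeta|=\delta$ is then $-\kappa\delta^2+O(\delta^4)$, with $\kappa>0$ independent of $z$. Hence the average of $e^{\beta H}$ is $1-\beta\kappa\delta^2+O(\delta^4/\varrho^4)$. As $e^{\beta U_W}=O(\varrho^{2\beta})$, the error term contributes $o(\delta^2)$ to the energy. The disc $\{\varrho<2\delta\}$ contributes $O(\delta^{2+2\beta})$ both before and after the replacement. So the new energy has the average $(1-\beta\kappa\delta^2)\Theta_{N,\beta}+o(\delta^2)$, which contradicts minimality.
\end{proof}
\end{nn}

\begin{nn}\label{6.5}
\textbf{Corollary.} \emph{Under the hypotheses of Theorem~\ref{6.2} or Theorem~\ref{6.3}, we have}
\begin{align*}
\Big|\#\big(W\cap B_r(x)\big)-N\,\frac{\vol\,B_r(x)}{V_X}\Big|\leq C\,\frac rh\qquad(x\in X,\ 2h\leq r\leq r_X/2),
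\end{align*}
\emph{where $C$ depends only on $\alpha$ and $\beta$.}
\begin{proof}
Let $h=1$. By \eqref{3}, there are smooth radial functions $\phi_\pm$ with $|\Delta\phi_\pm|\leq C$ and
\begin{align*}
\mathbf 1_{B_{r-1}(x)}\leq\phi_-\leq\mathbf 1_{B_r(x)}\leq\phi_+\leq\mathbf 1_{B_{r+1}(x)}.
\end{align*}
They satisfy $\sum_j\phi_\pm(w_j)-\int\phi_\pm=(2\pi)^{-1}\int U_W\Delta\phi_\pm$. The annulus $\{|d(x,\cdot)-r|\leq2\}$ has area at most $Cr$. So $\int\phi_\pm$ differs from $\vol\,B_r(x)$ by at most $Cr$. By Lemma~\ref{6.1}~(iii), \eqref{2}, and Fubini's theorem, the integral of $|U_W|$ over the support of $\Delta\phi_\pm$ is also at most $Cr$.
\end{proof}
\end{nn}

\begin{nn}\label{6.6}
\textbf{Remarks.} (i) Comparing areas shows that the order $h$ cannot be improved in either the separation bound or the covering bound.

(ii) If $X\longrightarrow X_0$ is an unramified covering with the induced metric, then $r_X\geq r_{X_0}$. For instance, let $X_0$ be hyperbolic, with shortest closed geodesic of length $\ell_{X_0}$. Then Theorem~\ref{6.2} holds with one constant $D_2$ for all its finite unramified coverings $X$, of any genus $g_X$, as soon as
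\begin{align*}
N\geq\frac{4\pi D_1(g_X-1)}{\min\{1,\ell_{X_0}/2\}^2}.
\end{align*}

(iii) Letting $z\to w_j$ in Theorem~\ref{6.2}, we find $\sum_{k\neq j}G(w_j,w_k)=\frac12\log N+O(1)$ for every $j$, with an implied constant depending on $X$, $\alpha$, and $\beta$.

(iv) The hypothesis $\alpha\leq1$ is what makes $|s|^{\alpha-2}$ non-integrable at a double zero. Our argument therefore does not give separation for Abrikosov's exponents $(\alpha,\beta)=(2,4)$. Nor does it address whether minimizers approach the triangular lattice.
\end{nn}

\section{Application to the condition number of polynomials}

\begin{nn}\label{7.1}
\textbf{The condition number.} For a binary form $F=\sum_ka_kz_0^{N-k}z_1^k$ of degree $N$, the Bombieri--Weyl norm is given by $\Vert F\Vert^2:=\sum_k\binom Nk^{-1}|a_k|^2$. This is $N+1$ times the mean of $|F|^2$ on the unit sphere of $\mathbb C^2$. With $f(z):=F(1,z)$, the condition number of M.~Shub and S.~Smale \cite{SS} at a zero $w$ is
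\begin{align*}
\mathrm{cond}(F,w):=\frac{\sqrt N\,\Vert F\Vert\,(1+|w|^2)^{N/2-1}}{|f'(w)|}.
\end{align*}
It is invariant under $\mathrm{SU}(2)$, which also defines it at $w=\infty$. We write $\mathrm{cond}(F)$ for its maximum over the zeros.

In \cite{BEMO}, explicit forms with $\mathrm{cond}(F)=O(\sqrt N)$ are constructed, and this order is shown to be optimal. The construction of \cite{BL} gives the bound $\frac{19}2\sqrt{N+1}$ when $N$ is an even square. Applying the complex plank theorem of \cite{GKP} to the discriminant yields forms with $\mathrm{cond}(F)\leq\sqrt{2N-2}$ for $N\geq2$. On the sphere, the variation used in Corollary~\ref{3.4} can be computed exactly. It gives the following bound, although it does not exhibit the forms explicitly.
\end{nn}

\begin{nn}\label{7.2}
\textbf{Proposition.} \emph{Let $X$ be the round sphere and $N\geq1$. If the zeros of $F$ form a minimizer in \eqref{1} for $\beta=2$, then $\mathrm{cond}(F)\leq\sqrt N$.}
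\begin{proof}
If the linear form $l$ vanishes at $w$, then $G(z,w)=\log\big(|l(z)|/\Vert l\Vert\big)+1/2$ for unit vectors $z\in\mathbb C^2$. Hence the zeros of a product $F=l_1\cdots l_N$ have the energy
\begin{align*}
\frac{e^N}{N+1}\cdot\frac{\Vert F\Vert^2}{\Vert l_1\Vert^2\cdots\Vert l_N\Vert^2}.
\end{align*}
After a rotation, the zero under consideration is $0$. Put $F_t:=F+tz_0^N$, so that $\Vert F_t\Vert^2=\Vert F\Vert^2+|t|^2$. The zeros of $F$ are simple by Corollary~\ref{6.4}. For small $t$, we can therefore write $F_t=a(t)\,l_1(t)\cdots l_N(t)$, with a non-vanishing holomorphic function $a$ and linear forms depending holomorphically on $t$. We may take $l_1(t)=z_1-w(t)z_0$, where $w(0)=0$ and $w'(0)=-1/f'(0)$. The function
\begin{align*}
\log\big(\Vert F\Vert^2+|t|^2\big)-\log|a(t)|^2-\log\big(1+|w(t)|^2\big)-\sum_{j\geq2}\log\Vert l_j(t)\Vert^2
\end{align*}
has a minimum at $t=0$. Since $\log|a|$ is harmonic and each $\log\Vert l_j\Vert$ is subharmonic, applying $\partial_t\partial_{\bar t}$ at $t=0$ gives $\Vert F\Vert^{-2}\geq|f'(0)|^{-2}$. This means that $\mathrm{cond}(F,0)\leq\sqrt N$.
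\end{proof}
\end{nn}

\appendix
\section{Appendix}

Here we prove Proposition~\ref{3.2}. The methods are standard, and we give the details to show that the constants are absolute. We assume $h=1$ and $r_X\geq100$.

\begin{nn}\label{A.1}
\textbf{Lemma.} \emph{For $0<\rho<r_X$, the bundle $L$ has a holomorphic frame $\mathbf e_\rho$ on $B_\rho(x)$ with}
\begin{align*}
\rho^2-d(x,\cdot)^2\leq\log|\mathbf e_\rho|\leq3\big(\rho^2-d(x,\cdot)^2\big).
\end{align*}
\begin{proof}
Solve $\Delta q=-2\pi$ on $B_\rho(x)$ with zero boundary values. As $5<2\pi<9$, the maximum principle and \eqref{3} give the stated bounds for $q$. The ball is a disc, so $L$ has a holomorphic frame $\mathbf e$ on it. By \eqref{4}, the function $q-\log|\mathbf e|$ is harmonic, hence the real part of a holomorphic function $g$. We put $\mathbf e_\rho:=e^g\mathbf e$.
\end{proof}
\end{nn}

\begin{nn}\label{A.2}
\textbf{Proof of Proposition \ref{3.2}.} (i) Solve $\Delta\varphi=K$ on $B_{10}(x)$ with zero boundary values. By \eqref{3} and the maximum principle, $|\varphi|\leq\frac{100}3\sup|K|<1/200$. Multiplying lengths by $e^\varphi$ gives a flat metric, in which the boundary is at distance greater than $9$ from $x$. Its exponential map is thus defined on $\{|\zeta|<9\}$ and is a local isometry. It is injective, because the developing map of the simply connected ball is a left inverse. This gives the coordinate, and we take $\mathbf e:=\mathbf e_{10}$.

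(ii) Write $\sigma=f\mathbf e$ and apply the mean value inequality to the subharmonic function $|f|^p$ on $\{|\zeta|<0.9\}$.

(iii) Let $\Vert\cdot\Vert$ be the $L^2$-norm with respect to $\mu$. For $L$-valued $(0,1)$-forms $v$ of Sobolev class $H^1$, the Bochner--Kodaira inequality and \eqref{4} give
\begin{align*}
\Vert\dbar^*v\Vert^2\geq\int(\pi+K/2)\,|v|^2\geq2\Vert v\Vert^2.
\end{align*}
Hence the self-adjoint elliptic operator $\dbar\dbar^*$ is invertible. We put $v:=(\dbar\dbar^*)^{-1}\eta$ and $u:=\dbar^*v$, so that $\dbar u=\eta$.

Fix $z\in X$ and let $\psi:=e^{-d(z,\cdot)}$. The commutator $E:=[\dbar^*,\psi]$ acts pointwise with norm at most $\psi/2$. We have $\psi u=\dbar^*(\psi v)-Ev$ and $\dbar^*(\psi^2v)=\psi\big(\dbar^*(\psi v)+Ev\big)$. It follows that
\begin{align*}
\Vert\psi\eta\Vert\,\Vert\psi v\Vert\geq\mathrm{Re}\,\langle\eta,\psi^2v\rangle=\Vert\dbar^*(\psi v)\Vert^2-\Vert Ev\Vert^2\geq\tfrac74\Vert\psi v\Vert^2.
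\end{align*}
This gives first $\Vert\psi v\Vert\leq\Vert\psi\eta\Vert$, then $\Vert\dbar^*(\psi v)\Vert^2\leq\frac54\Vert\psi\eta\Vert^2$, and finally $\Vert\psi u\Vert\leq2\Vert\psi\eta\Vert$. In the coordinate of (i), the Cauchy--Pompeiu formula shows that $u$ is continuous and that
\begin{align*}
|u(z)|\leq C\Big(\int_{B_1(z)}|u|^2\Big)^{1/2}+C\sup_{B_1(z)}|\eta|\leq C\Vert\psi\eta\Vert+C\sup_{B_1(z)}|\eta|.
\end{align*}
By Lemma~\ref{2.4}, both terms are at most $C\sup_y|\eta(y)|e^{-d(y,z)/2}$.

(iv) Let $2\leq\rho<r_X$ and $\chi:=\min\{1,\max\{0,\rho-d(x,\cdot)\}\}$. By Lemma~\ref{A.1}, the form $\eta:=\dbar(\chi\mathbf e_\rho)=\mathbf e_\rho\,\dbar\chi$ satisfies $|\eta|\leq e^{6\rho}$, and it is supported in the closure of $B_\rho(x)$. The solution $u$ from (iii) thus satisfies
\begin{align*}
|u|\leq Ce^{6\rho}\min\big\{1,e^{(\rho-d(x,\cdot))/2}\big\}.
\end{align*}
We fix an absolute constant $\rho$ with $e^{\rho^2-1}\geq2Ce^{6\rho}$, and we require $r_X>\rho$. The holomorphic section $\chi\mathbf e_\rho-u$ has norm at least $e^{\rho^2-1}/2$ on $B_1(x)$. Its norm is everywhere bounded by an absolute multiple of $e^{-d(x,\cdot)/2}$. A suitable constant multiple of it is the required section $p_x$.\hfill$\square$
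\end{nn}

\end{document}
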